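\documentclass[a4paper,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumerate}

\newcommand{\E}{\mathsf{E}}
\newcommand{\set}[1]{\mathcal{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\oer}{\mathsf{oer}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\cs}{c_\star}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ein}{Ein}

\newtheorem*{theorem}{Main result}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The cost of separating channel estimation and beamforming in massive MIMO systems}
\author{Claude}
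\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum mean-square error (MMSE) channel estimation followed by MMSE beamforming is known to maximize two lower bounds on the ergodic rates of massive MIMO systems, one of them only for certain architectures. We study this separation in terms of the mutual information itself. Separation is then no longer lossless, but its cost is bounded by a universal constant. For an uplink user whose pilot is not reused, we determine the worst-case cost exactly: it is about $0.56$ bit per symbol. With arbitrary pilot reuse, and in the downlink, it is below $0.84$ bit. For the coherent decoding lower bound, we show that separation is lossless in all canonical distributed architectures if the last beamforming stage adapts to the local measurements. If this stage is fixed, as in local team MMSE beamforming, the loss is unbounded.
\end{abstract}

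\section{Introduction}
Cellular and cell-free massive MIMO systems first estimate the channels from uplink pilots, and then compute beamformers from the estimates \cite{demir2021}. Miretti, Sta\'nczak, and Caire \cite{miretti2025} recently asked whether anything is lost with respect to a joint design, which maps the received pilots directly to beamformers. Under Gaussian models, they proved a separation principle: the optimal joint design consists of MMSE channel estimation and MMSE beamforming, followed in distributed architectures by a correction stage as in team MMSE beamforming \cite{miretti2021team}.

\subsection{From rate bounds to achievable rates}
In \cite{miretti2025}, the achievable ergodic rate is defined as a mutual information, but optimality is proved for two of its lower bounds. The \textit{use-and-then-forget} (UatF) bound is covered for all architectures considered there. The tighter \textit{coherent decoding} bound is covered only if the channel state information (CSI) of the decoder is known to all serving processing units, which excludes local processing. This leaves open how much a joint design can gain in terms of the actual rate.

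Some related facts are known. For single-user channels with Gaussian estimation errors, the coherent decoding bound \cite{medard2000} has a companion upper bound \cite{yoo2006}, and it can be strictly improved by rate splitting \cite{pastore2014}. Nonlinear receivers also improve on it \cite{wang2022}. For cell-free networks with perfect local CSI, \cite{fu2026} optimizes the ergodic rate under a large-system approximation, and obtains a CSI-dependent scaling of the local MMSE beamformer. We are not aware of a non-asymptotic comparison between separate and joint multi-user beamforming designs in terms of mutual information.

\subsection{Main contribution}
Let $\gamma$ be Euler's constant, and define
\begin{equation}\label{eq:cstar}
\cs := I(x;\xi x), \qquad x,\xi \sim \CN(0,1) \text{ independent}.
\end{equation}
In bits, $\gamma$ is about $0.833$, and $\cs$ lies between $0.555$ and $0.564$.

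\begin{theorem}[Informal]
Consider the uplink of a canonical massive MIMO model, with any number of users and antennas, any powers, and any CSI sharing pattern.
\begin{enumerate}[(i)]
\item Separation is lossless for the coherent decoding bound, whatever part of the CSI the decoder knows.
\item If the decoder knows the received pilots, the exact rate of any joint design exceeds the coherent decoding bound of some separated design by at most $\gamma$.
\item If, in addition, the pilot of the user is not reused, the exact rate of any joint design exceeds the exact rate of some separated design by at most $\cs$.
\end{enumerate}
The constants in (ii) and (iii) cannot be reduced. In centralized architectures, the separated design in (ii) and (iii) is the usual MMSE beamformer.
\end{theorem}

In particular, the lossless principle of \cite{miretti2025} is false for the exact rate, and (iii) is its sharp replacement. Statements (i) and (ii) extend to the downlink, up to an arbitrarily small rate loss, under per-transmitter power constraints. Table~\ref{tab:comparison} compares the results with \cite[Table~I]{miretti2025}.

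The two cases left open in that table admit two readings, and we settle both. The three-stage structure remains optimal, by (i). The particular beamformer that minimizes the mean-square error (MSE) does not: with local CSI, its rate can stay bounded while the optimal rate grows like the logarithm of the power.

One question is not fully resolved here. For a user whose pilot is reused, we show only that the best constant in (iii) lies in $[\cs,\gamma]$. As in \cite{miretti2025}, all rates refer to Gaussian codebooks, linear beamforming, and interference treated as noise.

\begin{table}[htbp]
\centering
\caption{Worst-case uplink loss due to separation. Entries without a reference are new.}
\begin{tabular}{|l|c|c|c|c|}
\hline
& Centralized & Local & Common CSI & General\\
\hline
UatF bound & $0$ \cite{miretti2025} & $0$ \cite{miretti2025} & $0$ \cite{miretti2025} & $0$ \cite{miretti2025}\\
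Coherent decoding bound & $0$ \cite{miretti2025} & $0$ & $0$ \cite{miretti2025} & $0$\\
Exact rate, pilot not reused & $\cs$ & $\cs$ & $\cs$ & $\cs$\\
Exact rate, any pilot reuse & $\leq\gamma$ & $\leq\gamma$ & $\leq\gamma$ & $\leq\gamma$\\
\hline
\end{tabular}
\label{tab:comparison}
\end{table}

\subsection{Organization of the paper}
Section~\ref{sec:model} gives the system model. Section~\ref{sec:coh} treats the coherent decoding bound and Section~\ref{sec:main} the exact rates, both in the uplink. Section~\ref{sec:dl} covers the downlink. Section~\ref{sec:applications} applies the results to the canonical pilot model, and proves that the constants are optimal. The longer proofs are in the Appendix.

\textit{Notation}: Logarithms are natural, and $h(\cdot)$ is the differential entropy. All functions of random quantities are measurable, and relations between random variables hold almost surely. Complex Gaussian vectors are proper and may have nonzero mean. The symbols $X,X'$ denote independent exponential variables with unit mean, so that $\E[\log X]=-\gamma$. We write $\vec{A}^\dagger$ for the pseudoinverse, $\|\vec{A}\|$ for the spectral norm, and $\vec{e}_k$ for the $k$th standard basis vector.

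\section{System model}\label{sec:model}
We adopt the model of \cite{miretti2025}. There are $K$ single-antenna users and $L$ processing units with $N$ antennas each. The random channel matrix $\vec{H}=[\vec{h}_1,\ldots,\vec{h}_K]$ consists of $L$ stacked blocks $\vec{H}_l=[\vec{h}_{l,1},\ldots,\vec{h}_{l,K}]$ of size $N\times K$. The beamformer $\vec{v}_k$ of user $k$ is partitioned accordingly into blocks $\vec{v}_{l,k}$. The signal used to decode user $k$ is
\begin{align}
y_k &= \vec{v}_k^\herm\vec{r}, \qquad \vec{r}=\vec{H}\vec{P}^{\frac12}\vec{x}+\vec{z} &&\text{(uplink)},\\
y_k &= \textstyle\sum_{j}\vec{h}_k^\herm\vec{v}_jx_j+z_k &&\text{(downlink)},
\end{align}
where $\vec{P}=\mathrm{diag}(\vec{p})$ collects the uplink powers. The data symbols $x_j$ and the noise entries are i.i.d.\ $\CN(0,1)$, and independent of the channel and of all CSI.

\subsection{Information constraints}
Unit $l$ observes some CSI $S_l$, for instance raw pilot signals, and we let $S:=(S_1,\ldots,S_L)$. User $k$ is served by a subset $\set{L}_k$ of the units. The set $\set{V}_k$ of \textit{joint designs} contains all $\vec{v}_k$ such that $\vec{v}_{l,k}$ is a function of $S_l$ for $l\in\set{L}_k$, and is zero otherwise. In the uplink, $\vec{p}$ is a function of $S_l$ for every $l\in\set{L}_k$. Since uplink users are treated one at a time, their CSI patterns may differ. A centralized architecture corresponds to $L=1$, after merging the serving antennas into one unit and discarding the others.

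\begin{assumption}\label{ass:degraded}
For all $l$, the estimate $\hat{\vec{H}}_l:=\E[\vec{H}_l|S]$ is a function of $S_l$. For all $j$, the conditional covariance of $\vec{h}_j$ given $S$ is finite and block diagonal, and its $l$th block $\vec{C}_{l,j}$ is a function of $S_l$.
\end{assumption}
\begin{assumption}\label{ass:gauss}
Conditionally on $S$, the entries of $\vec{H}$ are jointly Gaussian.
\end{assumption}
We write $\hat{\vec{H}}:=\E[\vec{H}|S]$, with columns $\hat{\vec{h}}_j$. We call user $k$ \textit{uncontaminated} if, conditionally on $S$, $\vec{h}_k$ is independent of the other columns of $\vec{H}$.

\begin{remark}
The hypotheses of \cite[Propositions~8 and~9]{miretti2025} imply both assumptions. There, $(\vec{H},S)$ is jointly Gaussian, and either the architecture is centralized or $\vec{H}_l\to S_l\to S_j\to\vec{H}_j$ is a Markov chain for all $j\neq l$. The error $\vec{H}_l-\E[\vec{H}_l|S_l]$ is then uncorrelated with, and hence independent of, $S$ and the other blocks of $\vec{H}$. Our assumptions also allow non-Gaussian CSI, such as quantized fronthaul messages.
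\end{remark}

\begin{definition}[Separated designs]\label{def:sep}
The local MMSE stage of unit $l$ is
\begin{equation}
\vec{V}_l(\vec{p}):=\big(\hat{\vec{H}}_l\vec{P}\hat{\vec{H}}_l^\herm+\vec{B}_l\big)^{-1}\hat{\vec{H}}_l,\qquad \vec{B}_l:=\vec{I}_N+\textstyle\sum_jp_j\vec{C}_{l,j}.
\end{equation}
The set $\set{W}_k\subseteq\set{V}_k$ of separated designs contains the beamformers of the form $\vec{v}_{l,k}=\vec{V}_l(\vec{p})\vec{c}_{l,k}$, $l\in\set{L}_k$, where the correction stage $\vec{c}_{l,k}$ is a function of $S_l$ with values in $\mathbb{C}^K$. For $L=1$, the MMSE beamformer is $\vec{v}_k^\mmse:=\vec{V}_1(\vec{p})\vec{e}_k$.
\end{definition}
This is the three-stage structure of \cite[Proposition~9]{miretti2025}, with a factor $\vec{P}^{\frac12}$ moved into the correction stage. It restricts $\vec{v}_{l,k}$ whenever $\hat{\vec{H}}_l$ has rank less than $N$, in particular when $N>K$.

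\subsection{Ergodic rates}
For decoder CSI $U$, the exact ergodic rate is $I(x_k;y_k|U)$. If $U$ is a function of $S$ and $\E[|y_k|^2|U]<\infty$, the coherent decoding lower bound \cite[Proposition~2]{miretti2025} reads
\begin{equation}\label{eq:coh}
I(x_k;y_k|U)\geq R_k^\coh(\vec{v}_k|U):=\E\left[\log\left(1+\frac{|\E[y_kx_k^*|U]|^2}{\E[|y_k|^2|U]-|\E[y_kx_k^*|U]|^2}\right)\right],
\end{equation}
with $0/0=0$. A constant $U$ gives the UatF bound. We abbreviate
\begin{equation*}
R_k^\coh(\vec{v}_k):=R_k^\coh(\vec{v}_k|S),\qquad R_k(\vec{v}_k):=I(x_k;y_k|S),\qquad R_k^\oer(\vec{v}_k):=I(x_k;y_k|S,\vec{H}).
\end{equation*}
The last quantity is the \textit{optimistic ergodic rate}. In the downlink, the argument of these functions is the whole precoding matrix.

In both directions, we can write
\begin{equation}\label{eq:scalar}
y_k=\textstyle\sum_jg_jx_j+z,
\end{equation}
where, given $S$, the noise $z\sim\CN(0,\sigma^2)$ is independent of $(\vec{g},\vec{x})$. In the uplink, $g_j=\sqrt{p_j}\vec{v}_k^\herm\vec{h}_j$ and $\sigma^2=\|\vec{v}_k\|^2$. In the downlink, $g_j=\vec{h}_k^\herm\vec{v}_j$ and $\sigma^2=1$. We denote by $\vec{b}$ and $\vec{Q}$ the conditional mean and covariance of $\vec{g}$ given $S$.

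\section{Separation under the coherent decoding bound}\label{sec:coh}
The approach of \cite{miretti2025} is to convert rate maximization into MSE minimization, which requires the decoder CSI to be shared. We instead improve any given beamformer by a projection that each unit can compute on its own. This is a weighted version of the subspace argument used in the design of multi-cell precoders \cite{bjornson2013}.

\begin{lemma}\label{lem:proj}
Let Assumption~\ref{ass:degraded} hold. For every $\vec{v}_k\in\set{V}_k$ there exists $\vec{v}_k^\circ\in\set{W}_k$ whose uplink output $y_k^\circ$ satisfies
\begin{equation}\label{eq:orth}
\E[(y_k-y_k^\circ)x_k^*|S]=0,\qquad \E[(y_k-y_k^\circ)y_k^{\circ*}|S]=0.
\end{equation}
If $L=1$, we can take $\vec{v}_k^\circ=\alpha\vec{v}_k^\mmse$ for a scalar function $\alpha$ of $S$.
\end{lemma}
\begin{proof}
We have $\E[\vec{r}x_k^*|S]=\sqrt{p_k}\hat{\vec{h}}_k$ and $\vec{A}:=\E[\vec{r}\vec{r}^\herm|S]=\hat{\vec{H}}\vec{P}\hat{\vec{H}}^\herm+\mathrm{diag}(\vec{B}_1,\ldots,\vec{B}_L)$. Hence it suffices that $\vec{d}:=\vec{v}_k-\vec{v}_k^\circ$ satisfies $\vec{d}^\herm\hat{\vec{h}}_k=0$ and $\vec{d}^\herm\vec{A}\vec{v}_k^\circ=0$. Let
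\begin{equation*}
\vec{v}_{l,k}^\circ:=\vec{B}_l^{-1}\hat{\vec{H}}_l\big(\hat{\vec{H}}_l^\herm\vec{B}_l^{-1}\hat{\vec{H}}_l\big)^\dagger\hat{\vec{H}}_l^\herm\vec{v}_{l,k}.
\end{equation*}
Then $\vec{d}_l^\herm\hat{\vec{H}}_l=\vec{0}$. Since $\vec{B}_l\vec{v}^\circ_{l,k}$ is in the range of $\hat{\vec{H}}_l$, also $\vec{d}_l^\herm\vec{B}_l\vec{v}_{l,k}^\circ=0$, and both conditions follow. The identity
\begin{equation}\label{eq:range}
\vec{B}_l^{-1}\hat{\vec{H}}_l=\vec{V}_l(\vec{p})\big(\vec{I}_K+\vec{P}\hat{\vec{H}}_l^\herm\vec{B}_l^{-1}\hat{\vec{H}}_l\big)
\end{equation}
shows that $\vec{v}_k^\circ\in\set{W}_k$. If $L=1$, then $\vec{v}_k^\mmse=\vec{A}^{-1}\hat{\vec{h}}_k$, and both conditions hold for $\alpha=\hat{\vec{h}}_k^\herm\vec{v}_k/\hat{\vec{h}}_k^\herm\vec{A}^{-1}\hat{\vec{h}}_k$.
\end{proof}

\begin{proposition}\label{prop:coh}
Let Assumption~\ref{ass:degraded} hold. In the uplink, $R_k^\coh(\vec{v}_k^\circ|U)\geq R_k^\coh(\vec{v}_k|U)$ for every $\vec{v}_k\in\set{V}_k$ and every function $U$ of $S$ for which the right-hand side is defined. In particular, $\set{V}_k$ and $\set{W}_k$ give the same optimal value of the coherent decoding bound.
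\end{proposition}
\begin{proof}
By \eqref{eq:orth} and the tower property, $\E[y_k^\circ x_k^*|U]=\E[y_kx_k^*|U]$ and $\E[|y_k^\circ|^2|U]\leq\E[|y_k|^2|U]$. Insert these relations in \eqref{eq:coh}.
\end{proof}

Proposition~\ref{prop:coh} needs neither Gaussian fading nor common CSI. It does not give the optimal correction stage in closed form. Section~\ref{ssec:local} shows that this stage can be very different from the MSE-optimal one.

\section{Separation under exact ergodic rates}\label{sec:main}
\subsection{Arbitrary pilot reuse}
We first show that the coherent decoding bound is uniformly tight over all beamformers.

\begin{proposition}\label{prop:gamma}
Let Assumption~\ref{ass:gauss} hold, and let $\lambda:=\|\vec{Q}\|/(\tr\vec{Q}+\sigma^2)\in[0,1]$. In the uplink and in the downlink, all beamformers that are functions of $S$ satisfy
\begin{equation*}
R_k^\coh\leq R_k\leq R_k^\coh+\gamma\,\E[\lambda].
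\end{equation*}
\end{proposition}
\begin{proof}
Fix a realization of $S$ with $\sigma^2>0$; otherwise $y_k=0$. Let $\nu:=\tr\vec{Q}+\sigma^2$, and let the subscript $-k$ denote the removal of the $k$th entry. We have $h(y_k)\leq\log\pi e(\|\vec{b}\|^2+\nu)$ and
\begin{equation*}
h(y_k|x_k)=h(y_k|\vec{x})+I(\vec{x}_{-k};y_k|x_k).
\end{equation*}
Given $\vec{x}$, the output is Gaussian with variance $\sigma^2+\vec{x}^\T\vec{Q}\vec{x}^*$. Lemma~\ref{lem:quad}(b) in Appendix~\ref{app:aux} thus gives $h(y_k|\vec{x})\geq\log(\pi e\nu)-\gamma\lambda$.

Moreover, $y_k-b_kx_k$ is the sum of the Gaussian signal $\vec{b}_{-k}^\T\vec{x}_{-k}$ and of uncorrelated noise with variance $\nu$. By the worst-case noise bound \cite{medard2000},
\begin{equation*}
I(\vec{x}_{-k};y_k|x_k)\geq I(\vec{x}_{-k};y_k-b_kx_k)\geq\log(1+\|\vec{b}_{-k}\|^2/\nu).
\end{equation*}
Hence $I(x_k;y_k)\leq\log\big(1+|b_k|^2/(\|\vec{b}_{-k}\|^2+\nu)\big)+\gamma\lambda$. Averaging over $S$ completes the proof.
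\end{proof}

For $K=1$, this argument is the known one in \cite{yoo2006,pastore2014}. The chain rule step extends it to interference with arbitrarily correlated estimation errors, as caused by pilot contamination. Together with Proposition~\ref{prop:coh}, it gives the following.

\begin{corollary}\label{cor:gamma}
Under Assumptions~\ref{ass:degraded} and~\ref{ass:gauss}, every $\vec{v}_k\in\set{V}_k$ satisfies, in the uplink,
\begin{equation*}
R_k(\vec{v}_k)\leq R_k^\coh(\vec{v}_k^\circ)+\gamma\leq R_k(\vec{v}_k^\circ)+\gamma.
\end{equation*}
If $L=1$, the same holds with $\vec{v}_k^\mmse$ in place of $\vec{v}_k^\circ$.
\end{corollary}

\subsection{Uncontaminated users}
The first inequality in Corollary~\ref{cor:gamma} is sharp, but the resulting comparison of exact rates need not be. If the exact rate of $\vec{v}_k$ is far above its lower bound, and $\vec{v}_k^\circ$ has almost the same lower bound, then the two outputs are close, and $\vec{v}_k^\circ$ also exceeds its bound. Quantifying this effect leads to our main result.

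\begin{proposition}\label{prop:main}
Let Assumptions~\ref{ass:degraded} and~\ref{ass:gauss} hold, and let user $k$ be uncontaminated. Then every $\vec{v}_k\in\set{V}_k$ satisfies, in the uplink,
\begin{equation*}
R_k(\vec{v}_k)\leq R_k(\vec{v}_k^\circ)+\cs.
\end{equation*}
If $L=1$, then $\sup_{\vec{v}_k\in\set{V}_k}R_k(\vec{v}_k)\leq R_k(\vec{v}_k^\mmse)+\cs$.
\end{proposition}

The proof uses two bounds for scalar channels $y=ax+n$ with $x\sim\CN(0,1)$ and $\E[|n|^2]=1$. We write $s:=|a|^2$ and $\bar{s}:=s/(1+s)$. The parameter $u\in[0,1)$ is the fraction of the noise power caused by the user's own estimation error.

\begin{lemma}\label{lem:upper}
Let $n=\sqrt{u}\,\xi x+w$ and $w=\sum_jg_jx_j+z$. Here $x$, $\xi$, and the $x_j$ are $\CN(0,1)$, $\vec{g}$ is Gaussian, $z$ is zero-mean Gaussian with positive variance, and all of them are independent. Then
\begin{equation*}
I(x;y)\leq\log(1+s)+\cs+\begin{cases}0&\text{if }u\leq0.87,\\ \bar{s}\,\big(0.305-1.64(1-u)\big)&\text{if }u>0.87.\end{cases}
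\end{equation*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\E[n|x]=0$ and $\E[|n|^2|x]=1-u+u|x|^2$, then
\begin{equation*}
I(x;y)\geq\log(1+s)+\bar{s}\,\max\{0,\;0.305-0.62(1-u)\}.
\end{equation*}
\end{lemma}
\begin{proof}
This is a linearization of the rate-splitting bound of Pastore, Koch, and Fonollosa \cite{pastore2014}. Appendix~\ref{app:lower} gives a proof that covers non-Gaussian noise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a realization of $S$ with $\vec{v}_k\neq\vec{0}$, and drop the index $k$. By \eqref{eq:orth}, after a common scaling,
\begin{equation*}
y=ax+n,\qquad y^\circ=ax+n^\circ,\qquad \E[|n|^2]=1,\qquad \E[n^\circ n^*]=\E[|n^\circ|^2]=:t\leq1.
\end{equation*}
Since the user is uncontaminated, $y$ satisfies the hypotheses of Lemma~\ref{lem:upper} for some $u$. If $a=0$, that lemma gives $I(x;y)\leq\cs$, and we are done. Otherwise $\vec{v}^\circ\neq\vec{0}$, so $t>0$. Then $y^\circ/\sqrt{t}$ satisfies the hypotheses of Lemma~\ref{lem:lower}, with parameters $s/t\geq s$ and some $u^\circ$. By concavity of the logarithm,
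\begin{equation*}
\log(1+s/t)-\log(1+s)=\log(1-\bar{s}+\bar{s}/t)\geq\bar{s}\log(1/t)\geq\bar{s}(1-t).
\end{equation*}
Therefore,
\begin{equation}\label{eq:low}
I(x;y^\circ)\geq\log(1+s)+\bar{s}\,\big[1-t+\max\{0,\;0.305-0.62(1-u^\circ)\}\big].
\end{equation}
This settles the case $u\leq0.87$.

For $u>0.87$, we relate $u^\circ$ to $u$. Let $w$ and $w^\circ$ be obtained from $n$ and $n^\circ$ by averaging over $x$ alone, so that $\E[|w|^2]=1-u$ and $\E[|w^\circ|^2]=t(1-u^\circ)$. Averaging is a contraction, so
\begin{equation*}
\E[|w^\circ-tw|^2]\leq\E[|n^\circ-tn|^2]=t(1-t).
\end{equation*}
The triangle inequality gives $\sqrt{1-u^\circ}\leq\sqrt{1-u}+\sqrt{1-t}$. By the Cauchy--Schwarz inequality,
\begin{equation*}
0.62(1-u^\circ)\leq\tfrac{0.62}{0.38}(1-u)+(1-t)\leq1.64(1-u)+(1-t).
\end{equation*}
The bracket in \eqref{eq:low} is thus at least $0.305-1.64(1-u)$, and Lemma~\ref{lem:upper} gives $I(x;y)\leq I(x;y^\circ)+\cs$.

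Averaging over $S$ proves the first claim. The second follows because $R_k(\alpha\vec{v}_k^\mmse)\leq R_k(\vec{v}_k^\mmse)$ by data processing.
\end{proof}

\section{Separation in the downlink}\label{sec:dl}
For the coherent decoding bound, the duality argument of \cite[Section~V]{miretti2025} requires a single decoder CSI known to all users and serving units. We avoid duality by letting each unit choose its own virtual uplink powers. Let $\vec{T}_l:=[\vec{v}_{l,1},\ldots,\vec{v}_{l,K}]$ be the precoder of unit $l$, and let $\vec{T}$ stack these blocks.

\begin{proposition}\label{prop:dl}
Let Assumption~\ref{ass:degraded} hold. Let $\vec{v}_k\in\set{V}_k$ for all $k$, with $\E[\|\vec{T}_l\|_{\mathrm{F}}]<\infty$ for all $l$, and let $\eta>0$. Then there are precoders $\vec{T}_l^\circ=\vec{V}_l(\vec{q}_l)\vec{\Theta}_l$, where $\vec{q}_l\in\mathbb{R}_+^K$ and $\vec{\Theta}_l\in\mathbb{C}^{K\times K}$ are functions of $S_l$, with the following properties.
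\begin{enumerate}[(i)]
\item They satisfy the information constraints, and $\|\vec{T}_l^\circ\|_{\mathrm{F}}\leq\|\vec{T}_l\|_{\mathrm{F}}$ for all $l$.
\item $R_k^\coh(\vec{T}|U_k)\leq R_k^\coh(\vec{T}^\circ|U_k)+\eta$ for all $k$ and all functions $U_k$ of $S$ for which the left-hand side is defined.
\item Under Assumption~\ref{ass:gauss}, $R_k(\vec{T})\leq R_k^\coh(\vec{T}^\circ)+\gamma+\eta$ for all $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:dl}.
\end{proof}
By (i), the statement applies to sum and per-transmitter power constraints, whether instantaneous or average. Since it holds for all users at once, it concerns the entire rate region.

\section{Applications}\label{sec:applications}
\subsection{Channel and pilot signaling model}
In the canonical model \cite{demir2021}, the channels $\vec{h}_{l,j}\sim\CN(\vec{0},\vec{R}_{l,j})$ are independent, and each user sends one of $\tau_p$ orthogonal pilots. Let $\set{K}_k$ be the set of users with the same pilot as user $k$, including $k$. For that pilot, unit $l$ observes
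\begin{equation}\label{eq:pilot}
\textstyle\sum_{j\in\set{K}_k}\sqrt{\tau_pp_j^{\mathsf{pilot}}}\,\vec{h}_{l,j}+\vec{z}_{l,k}^{\mathsf{pilot}},
\end{equation}
with $\CN(\vec{0},\vec{I}_N)$ noise that is independent across units and pilots. The CSI $S_l$ consists of the observations of unit $l$, and of arbitrary functions of the observations of the other units. Assumptions~\ref{ass:degraded} and~\ref{ass:gauss} hold, and user $k$ is uncontaminated if $|\set{K}_k|=1$. All powers in this section are deterministic, and we consider the uplink.

\begin{remark}
Without CSI sharing, the correction stage need not access the raw pilots. Indeed, $S_l$ splits linearly into $\hat{\vec{H}}_l$ and a remainder, and the remainders are jointly independent of $(\vec{H},\hat{\vec{H}})$. Given $S$, both $R_k$ and $R_k^\coh$ depend only on $(\hat{\vec{H}},\vec{v}_k)$. By Fubini's theorem, for either metric, the remainders can be frozen at a value that does not decrease it.
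\end{remark}

\subsection{Optimality of the constants}
\begin{proposition}\label{prop:sharp}
Over canonical models with $K=L=1$,
\begin{equation*}
\sup_{\text{models}}\Big(\sup_{\set{V}_1}R_1-\sup_{\set{W}_1}R_1^\coh\Big)=\gamma,\qquad
\sup_{\text{models}}\Big(\sup_{\set{V}_1}R_1-\sup_{\set{W}_1}R_1\Big)=\cs.
\end{equation*}
\end{proposition}
\begin{proof}
The upper bounds are Corollary~\ref{cor:gamma} and Proposition~\ref{prop:main}. Let $\varrho:=\tau_pp_1^{\mathsf{pilot}}$. An antenna with independent fading of variance $\beta$ has error variance $C=\beta/(1+\varrho\beta)$, and its estimate has variance $\varrho\beta C$.

For the first claim, which is a single-user fact in the spirit of \cite{pastore2014}, take $N=1$ and $\beta=1$. Every beamformer has $R_1^\coh\leq\E[\log(1+\varrho X)]$. For the beamformer equal to one,
\begin{equation*}
R_1\geq h(y_1|\vec{H})-h(y_1|x_1,S)=\E[\log(1+p_1X)]-\E[\log(1+p_1CX)],
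\end{equation*}
which tends to $\log(1+\varrho)$ as $p_1\to\infty$. Finally, $\log(1+\varrho)-\E[\log(1+\varrho X)]\to\gamma$ as $\varrho\to\infty$.

For the second claim, take $N=m^4+1$, $p_1=1$, $\varrho=m^{-3}$, and $\vec{R}_{1,1}=\mathrm{diag}(m,1/m,\ldots,1/m)$. Let $\hat{h}_i$ and $C_i$ be the estimate and the error variance of antenna $i$, and let $s_i:=|\hat{h}_i|^2/(1+C_i)$. Every separated design is a scalar multiple of the vector with entries $\hat{h}_i/(1+C_i)$. For this vector,
\begin{equation*}
R_1^\coh=\E\Big[\log\Big(1+\sum_is_i\Big)\Big],\qquad
\lambda=\frac{\sum_is_iC_i/(1+C_i)}{\sum_is_i}\leq\frac{s_1}{\sum_is_i}+\frac1m.
\end{equation*}
We have $\E[s_1]\leq m^{-2}$ and $\E[\sum_{i\geq2}s_i]\leq m^{-1}$. By the law of large numbers, $m\sum_{i\geq2}s_i\to1$ in probability as $m\to\infty$. Hence $R_1^\coh\to0$ and $\E[\lambda]\to0$, and Proposition~\ref{prop:gamma} gives $\sup_{\set{W}_1}R_1\to0$.

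In contrast, the beamformer $\vec{e}_1$ achieves $R_1\geq I(x;\xi x+z/\sqrt{m})$, with $z\sim\CN(0,1)$. By lower semicontinuity of mutual information, the limit inferior of this quantity is at least $\cs$.
\end{proof}

The second example explains the constant $\cs$. The joint design listens to one strong but poorly estimated antenna, and extracts information from the received amplitude alone. The MMSE beamformer suppresses that antenna.

\subsection{Pilots sent at data power}
Both examples use pilots that are much weaker than the data. With equal powers, we obtain smaller gaps, and we can also cover the optimistic ergodic rate, for which \cite{miretti2025} gives no guarantee.

\begin{proposition}\label{prop:equal}
Let $p_j^{\mathsf{pilot}}=p_j>0$ for all $j$. Every $\vec{v}_k\in\set{V}_k$ satisfies
\begin{equation}\label{eq:oer}
R_k^\oer(\vec{v}_k)\leq R_k^\coh(\vec{v}_k^\circ)+\gamma+\log(|\set{K}_k|+1/\tau_p).
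\end{equation}
If no pilot is reused, then also $R_k(\vec{v}_k)\leq R_k^\coh(\vec{v}_k^\circ)+\gamma/(1+\tau_p)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:coh}, it suffices to prove both bounds with $\vec{v}_k$ on the right. Condition on $S$, and let $Z:=\sigma^2+\|\vec{g}_{-k}\|^2$ and $\mu:=\E[Z]$. Jensen's inequality and Lemma~\ref{lem:quad}(a) give
\begin{equation*}
\E[\log(1+|g_k|^2/Z)]\leq\log\Big(1+\frac{|b_k|^2}{\mu+Q_{kk}}\Big)+\log\Big(1+\frac{Q_{kk}}{\mu}\Big)+\gamma.
\end{equation*}
The first term on the right is the conditional coherent decoding bound. By \eqref{eq:pilot}, $\sum_{j\in\set{K}_k}g_j+\vec{v}_k^\herm\vec{z}_k^{\mathsf{pilot}}/\sqrt{\tau_p}$ is a function of $S$. The conditional covariance of the stacked pilot noise $\vec{z}_k^{\mathsf{pilot}}$ is at most the identity. Hence
\begin{equation*}
\sqrt{Q_{kk}}\leq\textstyle\sum_{j\in\set{K}_k\setminus\{k\}}\sqrt{Q_{jj}}+\sigma/\sqrt{\tau_p}.
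\end{equation*}
The Cauchy--Schwarz inequality yields $Q_{kk}\leq(|\set{K}_k|-1+1/\tau_p)\mu$, which proves \eqref{eq:oer}. Without reuse, $\vec{Q}$ is diagonal and all $Q_{jj}\leq\sigma^2/\tau_p$. Then $\lambda\leq1/(1+\tau_p)$, and Proposition~\ref{prop:gamma} applies.
\end{proof}

For example, with ten pilots and no reuse, a joint design gains less than $0.076$ bit in exact rate, at any power. Since $R_k^\oer$ bounds the rate for every decoder CSI, \eqref{eq:oer} also limits the gain available to decoders that know more than $S$.

\subsection{Local processing}\label{ssec:local}
Without CSI sharing, the MSE is minimized by the local team MMSE beamformer, whose correction stage is deterministic \cite[Proposition~10]{miretti2025}. No such stage can be within a constant of optimal.

\begin{proposition}\label{prop:local}
Let $L\geq2$, $K\geq2$, $N=K-1$, and $\vec{R}_{l,j}=\vec{I}_N$. Suppose that all units serve user $k$, that no CSI is shared and no pilot is reused, and that all pilot and data powers equal $P\geq1$. Then
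\begin{equation*}
\sup_{\vec{v}_k\in\set{W}_k}R_k^\coh(\vec{v}_k)\geq\log P-\gamma-\log4.
\end{equation*}
In contrast, $R_k^\coh$, $R_k$, and $R_k^\oer$ are bounded by a constant depending only on $(K,L)$ over all separated designs with deterministic correction stages.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

The good beamformer makes two units produce opposite interference terms, as in interference neutralization for relay networks \cite{rankov2007}. Its useful gain has zero mean, so its UatF bound is zero, although a decoder that knows $S$ can exploit it fully.

\section{Conclusion}
Separating channel estimation and beamforming is lossless for the coherent decoding bound in all architectures considered, and it costs less than one bit in exact ergodic rate. For uncontaminated uplink users, the worst-case cost is exactly $I(x;\xi x)$. Whether the same constant holds under pilot reuse remains open. Large gains are nevertheless possible in distributed systems, and they come from adapting the correction stage to the local channel estimates.

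\appendix
\subsection{Auxiliary results}\label{app:aux}
We use the identity
\begin{equation}\label{eq:frullani}
\log z=\int_0^\infty(e^{-t}-e^{-tz})\frac{dt}{t},
\end{equation}
and the following standard formulas, where $\xi\sim\CN(0,1)$ and $\Ein(s):=\int_0^s(1-e^{-t})\,dt/t$:
\begin{equation}\label{eq:laplace}
\E\big[e^{-t|a+\sqrt{u}\xi|^2}\big]=\frac{e^{-t|a|^2/(1+tu)}}{1+tu},\qquad \E[\log|a+\xi|^2]=\Ein(|a|^2)-\gamma.
\end{equation}
We also define $\varepsilon(s):=\Ein(s)-\log(1+s)$, so that
\begin{equation}\label{eq:eps}
\varepsilon'(s)=\frac{1-(1+s)e^{-s}}{s(1+s)}.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $Z=\sigma^2+\|\vec{g}\|^2$, where $\vec{g}$ is Gaussian and $\mu:=\E[Z]>0$.
\begin{enumerate}[(a)]
\item $\E[e^{-tZ}]\leq1/(1+t\mu)$ for all $t\geq0$. Hence $\E[\log(c+Z)]\geq\E[\log(c+\mu X)]$ for all $c\geq0$, and $\E[\log Z]\geq\log\mu-\gamma$.
\item If $\vec{g}$ has zero mean and its covariance has norm $\lambda\mu$, then $\E[\log Z]\geq\log\mu-\gamma\lambda$.
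\end{enumerate}
\end{lemma}
Bounds of this type are known; see, e.g., \cite{gopala2017}.
\begin{proof}
(a) After a rotation, $\vec{g}$ has independent entries. By \eqref{eq:laplace} and $e^{-z}\leq1/(1+z)$, each summand of $Z$ with mean $\mu_i$ has Laplace transform at most $1/(1+t\mu_i)$. Multiply these bounds, and use \eqref{eq:frullani}.

(b) Assume $\mu=1$ and $\lambda>0$. Since $\log(1+tz)/z$ decreases in $z$, we have $\E[e^{-tZ}]\leq(1+t\lambda)^{-1/\lambda}$. This is the Laplace transform of a Gamma variable with unit mean and shape $m=1/\lambda\geq1$. By \eqref{eq:frullani} and Binet's formula for the digamma function $\psi$,
\begin{equation*}
-\E[\log Z]\leq\log m-\psi(m)=\frac1m\int_0^\infty e^{-t}\phi(t/m)\,dt,\qquad\phi(t):=\frac{1}{1-e^{-t}}-\frac1t.
\end{equation*}
As $\phi$ is increasing, the integral is at most its value $\gamma$ at $m=1$.
\end{proof}

\begin{lemma}\label{lem:cstar}
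$0.3848<\cs<0.3905$.
\end{lemma}
\begin{proof}
Let $A=|\xi|$ and $B=|x|$. Then $\E[A]=\sqrt{\pi}/2$, $\E[\log A]=-\gamma/2$, and $h(A)=1-\log2+\gamma/2$. Hence
\begin{equation*}
\cs=I(B;AB)=h(AB)-1+\log2.
\end{equation*}
The map $(A,B)\mapsto(AB,A-B)$ is injective with Jacobian $A+B$, so
\begin{equation*}
h(AB)\geq2h(A)+\E[\log(A+B)]-h(A-B).
\end{equation*}
The variance of $A-B$ is $(4-\pi)/2$, so $h(A-B)\leq\frac12\log(\pi e(4-\pi))$. In polar coordinates,
\begin{equation*}
2\E[\log(A+B)]=\E[\log(X+X')]+\int_0^{\pi/2}\sin\theta\,\log(1+\sin\theta)\,d\theta=(1-\gamma)+\Big(\frac\pi2-1\Big).
\end{equation*}
Therefore,
\begin{equation*}
\cs\geq\frac{1+\gamma}{2}+\frac\pi4-\log2-\frac12\log\big(\pi(4-\pi)\big)=0.38483\ldots
\end{equation*}
For the upper bound, $h(AB)$ is at most the cross-entropy with the Gamma density of shape $3/2$ and mean $\pi/4$. This equals $\log\frac{\sqrt\pi}{2}+\frac32\log\frac\pi6+\frac{3+\gamma}{2}$, which gives $\cs\leq0.39043$.
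\end{proof}

\begin{lemma}\label{lem:mix}
Let $\xi,\zeta\sim\CN(0,1)$ be independent, and let $a\in\mathbb{C}$.
\begin{enumerate}[(a)]
\item If $V=c+|a+\sqrt{u}\xi|^2$ with $c\geq0$ and $u>0$, then $h(\sqrt{V}\zeta)\leq\log\pi e+\E[\log V]+\cs$.
\item $h((a+\xi)\zeta)\geq\log\pi e(1+|a|^2)-0.35$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any positive $V$ independent of $\zeta$, and with $Y':=\log|\zeta|^2$,
\begin{equation}\label{eq:mixid}
h(\sqrt{V}\zeta)=\log\pi e+\E[\log V]+I(V;\sqrt{V}\zeta),\qquad I(V;\sqrt{V}\zeta)=h(\log V+Y')-h(Y').
\end{equation}
The mutual information equals $\cs$ when $V$ is exponential.

(a) We use a dispersive-order argument \cite{shaked2007}. The density of $|a+\xi|^2$ at $v$ is proportional to $e^{-v}I_0(2|a|\sqrt{v})$. It is log-concave, because $I_0(2\sqrt{z})=\prod_i(1+4z/j_i^2)$, where the $j_i$ are the positive zeros of the Bessel function $J_0$. Thus $V$ has a log-concave density, and $-\log\Pr(V>v)$ is convex. Inverting this function, we may write $V=\Phi(X)$, with $\Phi$ increasing and concave, and $\Phi(0)\geq0$. In particular, $\Phi(z)/z$ is nonincreasing.

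Let $Y:=\log X$ and $Y_0:=\log V-\E[\log V]-\gamma$. Both $Y_0$ and $Y-Y_0$ are nondecreasing functions of $X$, and $\E[Y-Y_0]=0$. The density $f$ of $Y+Y'$ is a convolution of log-concave densities, so $F(y):=-\E[\log f(y+Y')]$ is convex. By Chebyshev's association inequality,
\begin{equation*}
\E[F(Y)]-\E[F(Y_0)]\geq\E[F'(Y_0)(Y-Y_0)]\geq0.
\end{equation*}
Entropy is at most cross-entropy, so $h(\log V+Y')\leq\E[F(Y_0)]\leq\E[F(Y)]=h(Y+Y')$. The claim follows from \eqref{eq:mixid}.

(b) Let $\rho:=|a|^2$. The variable $V=|a+\xi|^2$ is Gamma distributed with shape $1+J$, where $J$ is Poisson with mean $\rho$. Condition on $J$, apply \eqref{eq:mixid}, and keep the mutual information only for $J=0$. This gives
\begin{equation*}
h(\sqrt{V}\zeta)\geq\log\pi e+\E[\log V]+\cs e^{-\rho}=\log\pi e(1+\rho)-\gamma+\varepsilon(\rho)+\cs e^{-\rho}.
\end{equation*}
By \eqref{eq:eps}, $e^\rho\varepsilon'(\rho)=\frac{\rho}{1+\rho}\cdot\frac{e^\rho-1-\rho}{\rho^2}$ is increasing, and it equals $c_0:=(e-2)/2<\cs$ at $\rho=1$. Hence $\varepsilon(\rho)+c_0e^{-\rho}$ is minimized at $\rho=1$, where it exceeds $0.2355$. Since $\gamma-0.2355<0.35$, the claim follows.
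\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
Let $\bar{u}:=1-u$. Given $\vec{g}$, the term $w$ is Gaussian with variance $Z:=\E[|z|^2]+\|\vec{g}\|^2$, and $\E[Z]=\bar{u}$. We always have $h(y)\leq\log\pi e(1+s)$.

\textit{Case $u\leq0.13$.} After rotating $\vec{g}$ and $(x_j)$, the term $w$ is a sum of independent terms, each Gaussian or a multiple of a product as in Lemma~\ref{lem:mix}(b). The entropy power inequality \cite{cover2006}, applied for each value of $x$, gives
\begin{equation*}
h(y|x)-\log\pi e\geq\E[\log(uX+\bar{u}e^{-0.35})]\geq\log(ue^{-\gamma}+\bar{u}e^{-0.35})>-0.38.
\end{equation*}
The second step is Jensen's inequality in the variable $\log X$. The last step holds at $u=0.13$, and hence for smaller $u$. Thus $I(x;y)\leq\log(1+s)+\cs$.

\textit{Case $0.13<u\leq0.87$.} For all $u$, Lemma~\ref{lem:quad}(a) gives $h(y|x)\geq h(y|x,Z)\geq\log\pi e-G(u)$, where
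\begin{equation*}
G(u):=-\E[\log(uX+\bar{u}X')]=\gamma-\frac{u\log u-\bar{u}\log\bar{u}}{u-\bar{u}},
\end{equation*}
extended by continuity. Hence
\begin{equation}\label{eq:U1}
I(x;y)\leq\log(1+s)+G(u).
\end{equation}
The function $G$ is convex and symmetric about $1/2$, with $G(0.87)<0.3826$, $G(0.94)<0.4515$, and $G(1)=\gamma$. So $G(u)<\cs$ in the present case.

\textit{Case $u>0.87$.} We first derive a second bound. Since $Z$ is independent of $x$, we have $I(x;y)\leq I(x;y|Z)$. Lemma~\ref{lem:mix}(a), followed by \eqref{eq:frullani}, \eqref{eq:laplace}, and Lemma~\ref{lem:quad}(a), gives
\begin{align*}
I(x;y)-\cs&\leq\E[\log(Z+|a+\sqrt{u}\xi|^2)]-\E[\log(Z+uX)]\\
&\leq\int_0^\infty\frac{1-e^{-ts/(1+tu)}}{(1+tu)(1+t\bar{u})}\frac{dt}{t}=\int_0^{1/u}\frac{1-e^{-s\theta}}{\theta}\,\omega(\theta)\,d\theta,
\end{align*}
where $\theta=t/(1+tu)$ and $\omega(\theta)=1/(1+t\bar{u})\in[0,1]$. The total mass of $\omega$ is $\int_0^\infty(1+tu)^{-2}(1+t\bar{u})^{-1}dt$. It is convex in $u$ and equals $1$ at $u=1/2$ and $u=1$, so it is at most $1$. Since $(1-e^{-s\theta})/\theta$ decreases in $\theta$, the last integral is at most $\Ein(s)$. Together with \eqref{eq:U1}, this shows that
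\begin{equation}\label{eq:excess}
\Delta:=I(x;y)-\log(1+s)-\cs\leq\min\{\varepsilon(s),\;G(u)-0.3848\}.
\end{equation}

Next, we claim that $\Delta\leq0.481\bar{s}^2$. By \eqref{eq:eps},
\begin{equation*}
\frac{d\varepsilon}{d(\bar{s}^2)}=\frac{(1+s)^2}{2}\int_0^1\theta e^{-s\theta}d\theta.
\end{equation*}
The logarithmic derivative of this expression in $s$ is at least $2/(1+s)-2/3$. So $\varepsilon$ is convex in $\bar{s}^2$ for $s\leq2$, and $\varepsilon(s)/\bar{s}^2$ is nondecreasing there. At $s=7/4$, we have $\varepsilon(s)<0.19473<0.481\bar{s}^2$, which proves the claim for $s\leq7/4$. For larger $s$, it follows from $\Delta\leq\gamma-0.3848<0.1925$.

Suppose that $\Delta>0$. Multiplying the two bounds on $\Delta$ gives $\Delta^2\leq\bar{s}^2F(u)$, where $F(u):=0.481(G(u)-0.3848)$. It remains to check that $F\leq\ell^2$ on $[0.87,1]$, where $\ell(u):=0.305-1.64\bar{u}>0$. We use the affine bounds $\ell^2\geq2\ell_0\ell-\ell_0^2$. As $F$ is convex, it suffices to compare at the endpoints of two intervals:
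\begin{equation*}
\begin{array}{c|c|cc|cc}
[u_1,u_2]&\ell_0&2\ell_0\ell(u_1)-\ell_0^2&F(u_1)&2\ell_0\ell(u_2)-\ell_0^2&F(u_2)\\ \hline
{[0.87,\,0.94]}&0.15&>0.005&<0&>0.039&<0.0321\\
{[0.94,\,1]}&0.305&>0.0329&<0.0321&>0.093&<0.0926
\end{array}
\end{equation*}
Hence $\Delta\leq\bar{s}\,\ell(u)$, as required.

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
Following \cite{pastore2014}, write $x=\delta_1+\cdots+\delta_J$ with i.i.d.\ $\CN(0,1/J)$ layers. Condition on the first $i-1$ layers, and let $\tau:=1-(i-1)/J$. Their sum has squared modulus $(1-\tau)X$ with $X$ exponential. The conditional variance of $y$ is then
\begin{equation*}
D=1+s\tau+u(1-\tau)(X-1),
\end{equation*}
and its conditional covariance with $\delta_i$ is $a/J$. Bounding the conditional entropy of $\delta_i$ by the linear estimation error gives
\begin{equation*}
I(\delta_i;y|\delta_1,\ldots,\delta_{i-1})\geq-\E\Big[\log\Big(1-\frac{s}{JD}\Big)\Big]\geq\frac{s}{J}\,\E[1/D].
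\end{equation*}
Let $m(v):=\E[(1-v+vX)^{-1}]$, which is continuous, convex, and at least $1$ on $[0,1)$. Sum over $i$, let $J\to\infty$, and substitute $\theta=(1-\tau)/(1+s\tau)$. We obtain
\begin{equation*}
I(x;y)\geq\int_0^1\frac{s\,m(u\theta)}{1+s\theta}\,d\theta\geq\log(1+s)+\bar{s}f(u),\qquad f(u):=\int_0^1m(u\theta)\,d\theta-1\geq0.
\end{equation*}

The function $f$ is convex, and $uf'(u)=m(u)-1-f(u)$. Its tangent at $0.8$ gives
\begin{equation}\label{eq:tangent}
f(u)\geq(2-1.25u)f(0.8)+(1.25u-1)(m(0.8)-1).
\end{equation}
We have $m(v)=e^zE_1(z)/v$ with $z=(1-v)/v$, where $E_1(z)=\Ein(z)-\gamma-\log z$ is the exponential integral. Thus $1.6761<m(0.8)<1.6762$, and at $v=0.05,0.15,\ldots,0.75$ the values of $m$ exceed
\begin{equation*}
1.002,\quad1.018,\quad1.048,\quad1.092,\quad1.153,\quad1.238,\quad1.359,\quad1.542.
\end{equation*}
The midpoint rule underestimates the integral of a convex function, so $f(0.8)\geq0.1815$. The right-hand side of \eqref{eq:tangent} is therefore at least $-0.315$ at $u=0$ and at least $0.305$ at $u=1$. Hence $f(u)\geq0.305-0.62(1-u)$.

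\subsection{Proof of Proposition~\ref{prop:dl}}\label{app:dl}
Fix $\rho>0$, and let $t_{l,k}(\vec{W}):=\tr(\vec{W}^\herm\vec{C}_{l,k}\vec{W})$. For each realization of $S_l$, let $\vec{T}_l^\circ$ solve
\begin{equation*}
\underset{\vec{W}:\;\hat{\vec{H}}_l^\herm\vec{W}=\hat{\vec{H}}_l^\herm\vec{T}_l}{\text{minimize}}\quad\|\vec{W}\|_{\mathrm{F}}^2+\rho\sum_k\big(t_{l,k}(\vec{W})-t_{l,k}(\vec{T}_l)\big)_+^2.
\end{equation*}
The objective is differentiable and strongly convex. The minimizer is therefore unique, and it is a measurable function of $S_l$. If a column of $\vec{T}_l$ is zero, so is that of $\vec{T}_l^\circ$, since setting it to zero preserves feasibility and would otherwise reduce the objective.

The Lagrange condition states that the columns of $(\vec{I}_N+\sum_kq_{l,k}\vec{C}_{l,k})\vec{T}_l^\circ$ lie in the range of $\hat{\vec{H}}_l$, where $q_{l,k}:=2\rho\,(t_{l,k}(\vec{T}_l^\circ)-t_{l,k}(\vec{T}_l))_+$. By \eqref{eq:range}, $\vec{T}_l^\circ$ has the claimed form. Comparing with the feasible point $\vec{T}_l$ gives (i), and also
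\begin{equation*}
t_{l,k}(\vec{T}_l^\circ)\leq t_{l,k}(\vec{T}_l)+\|\vec{T}_l\|_{\mathrm{F}}/\sqrt{\rho}.
\end{equation*}

By Assumption~\ref{ass:degraded},
\begin{equation*}
\E[y_kx_k^*|S]=\hat{\vec{h}}_k^\herm\vec{v}_k,\qquad\E[|y_k|^2|S]=\|\hat{\vec{h}}_k^\herm\vec{T}\|^2+\textstyle\sum_lt_{l,k}(\vec{T}_l)+1.
\end{equation*}
Replacing $\vec{T}$ by $\vec{T}^\circ$ thus preserves the numerator in \eqref{eq:coh}. It increases the denominator by at most $\E[\delta|U_k]$, where $\delta:=\sum_l\|\vec{T}_l\|_{\mathrm{F}}/\sqrt{\rho}$. Since the denominator is at least $1$, the rate decreases by at most $\E[\log(1+\E[\delta|U_k])]\leq\E[\delta]$. This is less than $\eta$ for large $\rho$, which proves (ii). Proposition~\ref{prop:gamma} then gives (iii).

\subsection{Proof of Proposition~\ref{prop:local}}\label{app:local}
Each channel entry has error variance $C=1/(1+\tau_pP)$. Since $\tau_p\geq K$ and $P\geq1$, we have $KPC\leq1$ and $1-C\geq1/2$. Moreover, $\hat{\vec{H}}_l=\sqrt{1-C}\,\vec{G}_l$, where the $\vec{G}_l$ are independent with i.i.d.\ $\CN(0,1)$ entries.

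\textit{Lower bound.} Since $\hat{\vec{H}}_l$ has rank $N$, we have $\set{W}_k=\set{V}_k$. Let $\vec{F}_l$ be the invertible matrix obtained by deleting column $k$ of $\hat{\vec{H}}_l$. Set $\vec{v}_{1,k}=\vec{F}_1^{-\herm}\vec{e}_1$ and $\vec{v}_{2,k}=-\vec{F}_2^{-\herm}\vec{e}_1$, and set the other blocks to zero. Then $\hat{\vec{h}}_j^\herm\vec{v}_k=0$ for all $j\neq k$, and $\vec{v}_k$ is independent of $\hat{\vec{h}}_k$. Hence
\begin{equation*}
R_k^\coh=\E\Big[\log\Big(1+\frac{P(1-C)X}{1+KPC}\Big)\Big]\geq\E[\log(PX/4)]=\log P-\gamma-\log4.
\end{equation*}

\textit{Upper bound.} By the proof of Proposition~\ref{prop:equal}, it suffices to bound $R_k^\coh$. Let the corrections $\vec{c}_l$ be deterministic and not all zero. By scaling and relabeling, assume $\|\vec{c}_1\|=\max_l\|\vec{c}_l\|=1$. We have
\begin{equation*}
P\hat{\vec{H}}^\herm\vec{v}_k=\vec{a}:=\sum_l\vec{\Pi}_l\vec{c}_l,\qquad\vec{\Pi}_l:=\vec{G}_l^\herm(\vec{G}_l\vec{G}_l^\herm+\kappa\vec{I}_N)^{-1}\vec{G}_l,\qquad\kappa:=\frac{1+KPC}{P(1-C)}\leq4.
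\end{equation*}
Since $\|\vec{a}\|\leq L$, for any fixed $j\neq k$,
\begin{equation*}
R_k^\coh\leq\E[\log(1+|a_k|^2/|a_j|^2)]\leq2\log L-2\E[\log|a_j|].
\end{equation*}
Conditioning on $\vec{G}_2,\ldots,\vec{G}_L$, it remains to bound $\E[\log|\vec{e}_j^\T\vec{\Pi}_1\vec{c}+d|]$ from below, uniformly over $\|\vec{c}\|=1$, $d\in\mathbb{C}$, and $\kappa\in[0,4]$.

The function $F:=\det(\vec{G}_1\vec{G}_1^\herm+\kappa\vec{I}_N)(\vec{e}_j^\T\vec{\Pi}_1\vec{c}+d)$ is a polynomial of degree at most $2N$ in the real and imaginary parts of $\vec{G}_1$. It is linear in $(\vec{c},d)$, and we claim that it vanishes identically only if $(\vec{c},d)=\vec{0}$. If $\vec{G}_1$ has orthonormal rows, then $\vec{\Pi}_1=(\vec{I}_K-\vec{w}\vec{w}^\herm)/(1+\kappa)$, and every unit vector $\vec{w}$ arises in this way. So $F\equiv0$ implies that $w_j\vec{w}^\herm\vec{c}$ is constant on the unit sphere. Taking $w_j=0$ shows that the constant is zero. Hence $\vec{c}=\vec{0}$, and then $d=0$.

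By compactness and homogeneity, $\E[|F|^2]$ is bounded away from zero over the parameters considered. The Carbery--Wright inequality \cite{carbery2001} states that, for an absolute constant $A$, every nonzero real polynomial $F_0$ of degree at most $r$ in independent real Gaussian variables satisfies
\begin{equation*}
\Pr\big(|F_0|\leq\epsilon\,\E[F_0^2]^{1/2}\big)\leq Ar\epsilon^{1/r}\qquad\text{for all }\epsilon>0.
\end{equation*}
Apply it to the real or imaginary part of $F$, whichever has the larger second moment. It follows that $\E[\log|F|]$ is bounded from below by a constant depending only on $K$. Finally, $\E[\log\det(\vec{G}_1\vec{G}_1^\herm+\kappa\vec{I}_N)]$ is at most its finite value at $\kappa=4$, which completes the proof.

\end{document}
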